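# Well-posedness of kinetic magnetohydrodynamics for Penrose stable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local well-posedness in Sobolev spaces, with loss of one derivative, for three-dimensional collisionless kinetic magnetohydrodynamics. The model has any number of kinetic species and a self-consistent parallel electric field. The data may be large. They are compactly supported in velocity and satisfy three pointwise stability conditions.

These conditions are sharp: a homogeneous state that violates one of them is a limit of states around which the linearized problem is ill-posed.

## 1. Introduction and main results

We consider the Cauchy problem for kinetic magnetohydrodynamics (kinetic MHD), also known as the guiding center plasma model:

$$
\left\{\begin{aligned}
&\rho D_tu+\nabla\Big(p_\perp+\frac{|B|^2}2\Big)=B\cdot\nabla\Big(\frac{\rho c_A^2}{|B|^2}B\Big),\\
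&\partial_tB=\nabla\times(u\times B),\\
&D_tf+w\nabla_\parallel f+A\,\partial_wf=0,\qquad A=qE-\mu\nabla_\parallel|B|-\Gamma-w\,b\cdot\nabla_\parallel u .
\end{aligned}\right.\tag{1.1}
$$

Here $x\in\mathbb T^3$, $u$ is the bulk velocity, $B$ is the magnetic field, $b=B/|B|$, $D_t=\partial_t+u\cdot\nabla$ and $\nabla_\parallel=b\cdot\nabla$. The mass distribution $f(t,x,w,\nu)$ depends on the parallel velocity $w\in\mathbb R$, measured relative to $u$, and on a label
$$\nu=(\iota,\mu)\in\mathcal N=\{1,\dots,N\}\times[0,\mu_*],$$
made of the species and the magnetic moment. The charge-to-mass ratio $q=q_\iota\neq0$ takes both signs. Writing $\langle g\rangle=\sum_\iota\iint g\,dw\,d\mu$, we have

$$\rho=|B|\langle f\rangle,\quad p_\perp=|B|^2\langle\mu f\rangle,\quad p_\parallel=|B|\langle w^2f\rangle,\quad \rho c_A^2=|B|^2+p_\perp-p_\parallel .$$

The unknown $U=(u,B,f)$ is subject to the linear constraints

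$$\nabla\cdot B=0,\qquad\langle wf\rangle=0,\qquad\langle qf\rangle=\langle qwf\rangle=0, \tag{1.2}$$

the last two of which express quasineutrality. The parallel electric field $E$ and the acceleration $\Gamma$ are given by

$$\langle q^2f\rangle E=\nabla_\parallel\langle qw^2f\rangle+\langle q\mu f\rangle\nabla_\parallel|B|,\qquad \langle f\rangle\Gamma=-\nabla_\parallel\langle w^2f\rangle-\langle\mu f\rangle\nabla_\parallel|B|. \tag{1.3}$$

The parallel component of the momentum equation is then $b\cdot D_tu=\Gamma$. We abbreviate (1.1) as $\partial_tU=\mathcal F(U)$. Taking moments shows that $\mathcal F(U)$ satisfies (1.2) whenever $U$ does.

The model goes back to Chew, Goldberger and Low [9], Kruskal and Oberman [19] and Grad [14]. We refer to Kulsrud [20] for its formal derivation and to Burby and Sengupta [7] for its Hamiltonian structure. It is the basic large-scale description of a magnetized collisionless plasma.

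Its linear theory around homogeneous states is classical. There are collisionlessly damped waves [4], and there are firehose and mirror instabilities, whose growth rates are proportional to the wavenumber [14, 20]. The system therefore cannot be well-posed in Sobolev spaces for all data. Whether it can be solved for general stable data of finite regularity has, to our knowledge, remained open. The closest rigorous results that we know concern other equations.

- For the Vlasov–Benney equation, in which the force is the gradient of the density, see [2, 3] for the one-dimensional theory and [1, 15] for ill-posedness. Han-Kwan and Rousset [16] proved Sobolev well-posedness under the stability condition of Penrose [21]. Ertzbischoff and Han-Kwan [11] extended their method to thick sprays, where the kinetic equation is coupled to a viscous fluid.
- For magnetized plasmas, Besse [6] treated the gyro-water-bag reduction of gyrokinetics. Cheng, Süli and Tronci [8] constructed weak solutions of a dissipative hybrid Vlasov–MHD system.

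System (1.1) has no dissipation. Its particles average only along the field lines, which are themselves unknown, while the pressure is differentiated in every direction. It also carries undamped waves, so its dispersion relation vanishes at real frequencies even in the stable case.

We call *state* a triple $U$ satisfying (1.2), with $B\ne0$, $f\ge0$, $\langle f\rangle>0$ and $f$ compactly supported in $w$. For $a,a'\in\{q,\mu\}$ and $\operatorname{Im}c>0$, set

$$R_{aa'}(x,c)=\Big\langle\frac{aa'\,\partial_wf}{w-c}\Big\rangle,\qquad \Pi=\kappa+|B|^3\Big(R_{\mu\mu}-\frac{R_{q\mu}^2}{R_{qq}}\Big),\qquad\kappa=|B|^2+2p_\perp .$$

The functions $R_{aa'}$ extend continuously to real $c$. A state is *stable* if, for every $x$:

- **(S1)** $w^2<c_A^2(x)$ whenever $(x,w)\in\operatorname{supp}f$;
- **(S2)** $R_{qq}(x,c)\neq0$ for $\operatorname{Im}c\ge0$;
- **(S3)** $\Pi(x,c)\notin(-\infty,0]$ for $c\in\mathbb R$.

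Condition (S1) contains the firehose criterion $c_A^2>0$, and says that the particles are slower than the Alfvén waves. Condition (S2) is the quasineutral Penrose condition, and (S3) is a mirror condition.

**Remark 1.** Suppose that, at a point $x$, the profile $f$ is even in $w$ and supported in $[-w_0,w_0]$, that $w\partial_wf\le0$, and that $\partial_wf(w,\cdot)\not\equiv0$ for $0<|w|<w_0$. Then (S2) holds. Indeed:

- $\operatorname{Im}(cR_{qq})<0$ for $\operatorname{Im}c>0$;
- $\operatorname{Im}R_{qq}\ne0$ for real $c$ with $0<|c|<w_0$;
- $R_{qq}(0)<0$, and $R_{qq}>0$ for real $|c|\ge w_0$.

With $z=R_{q\mu}/R_{qq}$, we also have $\Pi=\kappa+|B|^3\langle|\mu-qz|^2\partial_wf/(w-c)\rangle$. Hence (S3) reduces to the classical mirror criterion $\Pi(0)>0$. For isotropic profiles $f=F_\iota(x,w^2/2+\mu|B|)$, an integration by parts in $\mu$ gives $\Pi(0)=|B|^2$. All such profiles satisfying (S1) are therefore stable, with no restriction on $u$ or on the geometry of $B$.

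We use the norms
$$\|U\|_s=\|(u,B)\|_{H^s(\mathbb T^3)}+\|f\|_{H^s(\mathbb T^3\times\mathbb R;\,L^2(\mathcal N))}$$
and denote the corresponding spaces by $H^s$. No regularity in $\nu$ is required, and "smooth" means belonging to every such space.

**Theorem 1.** *There is an integer $s_0$ with the following property. Let $U^0\in H^{s_0}$ be a stable state. Let $r\in C^\infty(\mathbb T^3)$ satisfy $0<r<c_A^0$ and $\operatorname{supp}f^0\subset\{|w|<r(x)\}$. Then there exist $\delta,T>0$ such that (1.1) has a solution $U$ on $[0,T]$, with values in the set of states, for every initial state $U^{in}$ such that*
$$\|U^{in}-U^0\|_{s_0}<\delta,\qquad\operatorname{supp}f^{in}\subset\{|w|<r(x)\}.$$
*If $U^{in}\in H^{s+1}$ for an integer $s\ge s_0-1$, then $U\in C([0,T];H^{s-1})$ and*
$$\|U\|_{L^2(0,T;H^s)}+\|\partial_tU\|_{L^2(0,T;H^{s-1})}\le C_s\|U^{in}\|_{s+1}.\tag{1.4}$$

A function $r$ as above exists by (S1). The time $T$ does not depend on $s$, so smooth data give smooth solutions.

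**Theorem 2.** *This solution is unique among solutions in $C([0,T];H^{s_0-2})$ with values in the set of states and with bounded support in $w$. Any two solutions given by Theorem 1 satisfy*
$$\|U-\tilde U\|_{L^2(0,T;H^0)}\le C\|U^{in}-\tilde U^{in}\|_1 .$$
*On sets of data bounded in $H^{s+1}$, the solution map is Hölder continuous from $H^1$ to $C([0,T];H^{s-1})$.*

The last result shows that none of the three conditions can be relaxed on an open set of data.

**Theorem 3.** *Let $(0,B,f)$ be a smooth homogeneous state that is not stable, and let $[w_-,w_+]$ be the convex hull of its support in $w$. For every $s$ and $\varepsilon>0$, there is a smooth homogeneous state $(0,B,\tilde f)$ such that:*

- *$\|\tilde f-f\|_{H^s}<\varepsilon$, and $\tilde f$ is supported in $[w_--\varepsilon,w_++\varepsilon]$;*
- *the linearization of (1.1) around it has nonzero solutions $e^{n(ik\cdot x+\lambda t)}\dot U_0$ for all $n\in\mathbb N$, with fixed $k\in\mathbb Z^3$ and $\operatorname{Re}\lambda>0$.*

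Around such a state, the linearized flow is unbounded whatever finite loss of derivatives is allowed.

**Remark 2.** Condition (S1) applies to all species, so Theorem 1 describes a low-pressure plasma and does not cover Maxwellian tails. Theorem 3 shows that this restriction is unavoidable for compactly supported profiles if arbitrary small perturbations are admitted. Theorem 3 concerns the linearized equations only. We do not compute $s_0$.

## 2. Strategy

The main step is an $L^2$ estimate without loss for the linearization of (1.1) along an arbitrary background close to $U^0$ (Proposition 1). Its proof rests on the key idea of Han-Kwan and Rousset [16]. One straightens the kinetic transport by a Burgers equation, observes that the velocity average of the solution operator gains a full derivative, and reads the Penrose condition as ellipticity in a pseudodifferential calculus with a large parameter. Three further arguments are needed here.

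- **Geometry.** Since the field is frozen in the flow, there are local coordinates $(t,z,y_1,y_2)$ in which $D_t=\partial_t$ and $\nabla_\parallel$ is proportional to $\partial_z$. We apply the calculus in $(t,z)$ only. The derivatives in $y$ form a skew-adjoint operator with constant coefficients.
- **Constraints.** The electric field is treated as a Lagrange multiplier and eliminated by (S2). The condition $\nabla\cdot B=0$ is relaxed by a term of Godunov–Powell type [12, 22]. We make the divergence travel at a speed between the particle speeds and the Alfvén speed, where it resonates with nothing.
- **Waves.** The resulting fluid system is not elliptic. Near the wave frequencies we use an energy estimate. At all other frequencies, including those of the particles, (S3) provides a symmetrizer in the spirit of Kreiss [18] that gains half a derivative. This is exactly what is needed to absorb an arbitrary $L^2$ source in the kinetic equation.

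Section 3 reduces the linearized problem to a local model, which is solved in Section 4. In Section 5 we construct solutions by a Nash–Moser argument and a bootstrap. Section 6 contains the proofs of Theorems 2 and 3, and Section 7 collects the facts we use about the calculus.

## 3. Proof of Theorem 1: setting up the linearized problem

### 3.1. Consequences of the stability conditions

**Lemma 1.** *Consider a stable state at a point $x$.*

*(i) For real $c$ outside the convex hull of the support of $f$, we have $\Pi\ge\kappa$ and $c\,\partial_c\Pi\le0$.*

*(ii) We have $\Pi(c)/(c_A^2-c^2)\notin(-\infty,0]$ if $\operatorname{Im}c>0$, and also if $c\in(-c_A,c_A)$.*

*Proof.* For $c$ as in (i), an integration by parts gives
$$\Pi(c)=\kappa+|B|^3\min_{z\in\mathbb R}\Big\langle\frac{(\mu-qz)^2f}{(w-c)^2}\Big\rangle .$$
The convex hull contains $0$ because $\langle wf\rangle=0$, and (i) follows.

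At infinity, $R_{aa'}\sim\langle aa'f\rangle c^{-2}$. By (S2), $\Pi$ is thus holomorphic in the upper half-plane, continuous up to the boundary, and tends to $\kappa$ at infinity. By (S3) and the argument principle, it omits $(-\infty,0]$.

The function $\arg\Pi-\arg(c_A^2-c^2)$ is therefore bounded and harmonic. Its boundary values lie in $(-\pi,\pi)$ for $|c|<c_A$. They equal $\pm\pi$ for $|c|>c_A$, by (i) and (S1). The maximum principle gives (ii). ∎

### 3.2. Admissible backgrounds

Fix a smooth function $c_1(x)$ and a number $\delta_0>0$ such that $(1+2\delta_0)r<c_1<c_A^0$. Set
$$I=[-1-\delta_0,1+\delta_0],\qquad J=[-1-2\delta_0,1+2\delta_0].$$

Take $\eta>0$ so small that $|B|$, $\langle f\rangle$, $\langle q^2f\rangle$ and $c_A-c_1$ are bounded below whenever $\|U-U^0\|_{12}\le2\eta$ and $f$ is supported in $\{|w|\le c_1\}$. Let $L>0$ bound $|A|+|(u+wb)\cdot\nabla r|$ for such $U$ and $|w|\le c_1$. We set
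$$\mathcal O=\{|w|\le r(x)+Lt\},$$
and take $T_0<1/2$ such that $r+LT_0<c_1$. The characteristics of the kinetic equation cannot leave $\mathcal O$. The numbers $\eta$ and $T_0$ will be decreased below, depending only on $U^0$ and $r$.

A smooth $U$ on $[0,T]$, with $T\le T_0$, is an *admissible background* if:

- it satisfies (1.2) and the induction equation;
- $f$ is supported in $\mathcal O$;
- $\sup_t\|U(t)-U^0\|_{12}\le\eta$.

It need not solve the other two equations. We set $\mathcal L=\partial_t-\mathcal F'(U)$. Let $\mathcal H$ be the space of $L^2$ triples on $(0,T)$ that satisfy (1.2) and whose kinetic component is supported in $\mathcal O$. We write $|Y|_\gamma=\|e^{-\gamma t}Y\|_{L^2}$.

**Proposition 1.** *There is a universal integer $s_1\ge12$ such that the following holds for $\eta$ and $T_0$ small enough. Let $U$ be admissible, with $\|\partial_t^jU(t)\|_{s_1}\le K$ for $j\le s_1$. For every $F\in\mathcal H$, the equation $\mathcal L\dot U=F$ has a unique solution $\dot U\in\mathcal H$ vanishing in the past, and*
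$$\gamma|\dot U|_\gamma\le C(K)|F|_\gamma\qquad\text{for }\gamma\ge\gamma_0(K).\tag{3.1}$$
*If $F$ is smooth and flat at $t=0$, so is $\dot U$.*

The proof is completed in Section 5.1.

### 3.3. Reduction of the constraints

Let $\tilde{\mathcal L}$ be obtained from $\mathcal L$ by adding $(u+c_1b)\,\nabla\cdot\dot B$ to the left side of the induction equation. For this operator we drop the constraint $\nabla\cdot\dot B=0$ and keep the three kinetic constraints. Decompose
$$\dot u=\mathsf u+u_\parallel b,\qquad\dot B=|B|(h+\beta b),\qquad \mathsf u,h\perp b,\qquad g=\dot f-u_\parallel\partial_wf .$$
Then $\langle qg\rangle=\langle qwg\rangle=0$ and $u_\parallel=\langle wg\rangle/\langle f\rangle$. So $\dot U\mapsto(\mathsf u,h,\beta,g)$ is an isomorphism onto the quadruples satisfying these two constraints. The variation of $p_\perp+|B|^2/2$ is
$$P=\kappa\beta+|B|^2\langle\mu g\rangle.$$

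An operator is called *harmless* if it acts pointwise in $(t,x)$, is bounded on $L^2$, and its kinetic component $G$ satisfies $\langle qG\rangle=0$.

**Lemma 2.** *Up to a harmless operator on the left side, $\tilde{\mathcal L}\dot U=F$ is equivalent to*
$$\left\{\begin{aligned}
&\rho(D_t\mathsf u-c_A^2\nabla_\parallel h)+\nabla_\perp P=F_1,\\
&D_th-\nabla_\parallel\mathsf u=F_2,\\
&D_t\beta+\nabla\cdot\mathsf u+c_1(\nabla_\parallel\beta+\nabla\cdot h)=F_0,\\
&D_tg+w\nabla_\parallel g+\partial_w(Ag)+(qe-\mu|B|\nabla_\parallel\beta)\,\partial_wf=G .
\end{aligned}\right.\tag{3.2}$$
*Here the first two equations are projected on $b^\perp$, $e(t,x)$ is an unknown distribution, and $\langle qG\rangle=0$. The sources are bounded pointwise linear functions of $F$.*

*Proof.* The first three lines are the perpendicular momentum equation and the two components of the induction equation.

Let $\mathcal M$ and $\mathcal K$ be the momentum and kinetic components of $\tilde{\mathcal L}\dot U$. Modulo terms of order zero,
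$$b\cdot\mathcal M=D_tu_\parallel-\dot\Gamma,$$
$$\mathcal K=(D_t+w\nabla_\parallel+A\partial_w)\dot f+\big(q\dot E-\mu|B|\nabla_\parallel\beta-\dot\Gamma-w\nabla_\parallel u_\parallel\big)\partial_wf .$$
Thus $\mathcal K-(b\cdot\mathcal M)\partial_wf$ equals the left side of the last line of (3.2), with $e=\dot E$, modulo terms of order zero. Both expressions have vanishing $q$-moment, hence so does their difference. We take $G=F_f-(b\cdot F_u)\partial_wf$.

Conversely, (3.2) gives
$$\mathcal K-F_f-b\cdot(\mathcal M-F_u)\,\partial_wf=e'q\,\partial_wf$$
for some distribution $e'$. Both $\mathcal K$ and $F_f$ satisfy the kinetic constraints. Since $\langle qf\rangle=0$, the moment against $w$ gives $b\cdot(\mathcal M-F_u)=0$. The moment against $qw$ then gives $e'=0$. ∎

### 3.4. Straightening the particle flow and the field lines

Following [16], define $\Phi(t,x,v,\nu)$ for $v\in J$ by
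$$D_t\Phi+\Phi\nabla_\parallel\Phi=A(t,x,\Phi,\nu),\qquad\Phi|_{t=0}=r(x)v .$$
For small $T_0$, the method of characteristics gives a smooth solution, as close as we wish to $rv$ in $C^5$. We may assume that $\mathcal O$ lies in the interior of the invariant region
$$\mathcal O'=\{w\in\Phi(t,x,I,\nu)\}.$$

We study $\tilde{\mathcal L}$ on functions supported in $\mathcal O'$. Set $g^\sharp=(g\circ\Phi)\,\partial_v\Phi$. Differentiating the equation for $\Phi$ with respect to $v$, we find
$$\big[D_tg+w\nabla_\parallel g+\partial_w(Ag)\big]\circ\Phi\;\partial_v\Phi=D_tg^\sharp+\nabla_\parallel(\Phi g^\sharp).$$
From now on we write $g$ for $g^\sharp$, and moments are taken in $v\in I$.

Fix $x_0\in\mathbb T^3$. At $t=0$, let $y\in\mathbb R^2$ be Cartesian coordinates on a small disc through $x_0$ orthogonal to $B^0(x_0)$. Extend them as constants along the lines of $B(0)$, and let $z$ be arclength along these lines. Then transport $(z,y)$ by $u$. The induction equation gives
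$$D_t(B\cdot\nabla y_j)=-(\nabla\cdot u)\,B\cdot\nabla y_j.$$
In the coordinates $\mathbf x=(t,z,y)$ we therefore have
$$D_t=\partial_t,\qquad\nabla_\parallel=\alpha\partial_z,\qquad\alpha>0 .$$

Let $(\mathbf e_1,\mathbf e_2)$ be the basis of $b^\perp$ dual to $(\nabla y_1,\nabla y_2)$. Then $\mathbf e_j\cdot\nabla=\partial_{y_j}+\ell_j\partial_z$, and we write $\nabla'=\nabla_y+\ell\partial_z$. Put $\theta=c_1/c_A\in(0,1)$. Let $W_\pm\in\mathbb R^2$ be the components of $\frac{1\mp\theta}2(\mathsf u\mp c_Ah)$ in this basis. Their sum represents $\mathsf u+c_1h$. Up to a harmless operator, (3.2) becomes

$$\left\{\begin{aligned}
&M_\pm(\partial_t\pm\mathsf a\partial_z)W_\pm+\nabla'P=F_\pm,\\
&(\partial_t+\mathsf c\,\partial_z)\beta+\nabla'\cdot(W_++W_-)=F_0,\\
&\partial_tg+\partial_z(\mathsf Vg)=n_1\partial_z\beta-n_2e+G,\\
&P=\kappa\beta+\langle mg\rangle,\qquad\langle qg\rangle=\langle q\mathsf Vg\rangle=0 .
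\end{aligned}\right.\tag{3.3}$$

The coefficients are
$$M_\pm=\frac{2\rho\,(\mathbf e_i\cdot\mathbf e_j)_{ij}}{1\mp\theta},\qquad\mathsf a=\alpha c_A,\qquad\mathsf c=\alpha c_1,\qquad\mathsf V=\alpha\Phi,\qquad m=|B|^2\mu,$$
$$n_j=\partial_vN_j,\qquad N_1=\alpha|B|\mu\,f\circ\Phi,\qquad N_2=q\,f\circ\Phi .$$

Their *frozen values* are those obtained for $U=U^0$ at $(t,x)=(0,x_0)$. There $\alpha=1$, $\mathbf e_i\cdot\mathbf e_j=\delta_{ij}$ and $\mathsf V=r(x_0)v$. The distance to the frozen values is measured uniformly in $\mathbf x$ and in $C^5$ with respect to $v$. In $\nu$, we use the $L^2$ norm for $N_j$ and the $L^\infty$ norm for $\mathsf V$ and $m$.

## 4. Proof of Theorem 1: solving the local model by using the stability conditions

**Proposition 2.** *For every $x_0$ there is $\varepsilon>0$ with the following property. Consider (3.3) on $\mathbb R^4$, with real smooth coefficients whose derivatives are bounded and which are independent of $\mathbf x$ for $|t|\ge1$. Assume that $M_\pm$ are symmetric and that the $N_j$ are supported in $v\in I$. Assume that all coefficients except $\ell$ are $\varepsilon$-close to their frozen values.*

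*Then, for $\gamma\ge\gamma_0$ and $F=(F_\pm,F_0,G)\in e^{\gamma t}L^2$ with $\langle qG\rangle=0$, there is a unique solution $Y=(W_\pm,\beta,g)\in e^{\gamma t}L^2$, and*
$$\gamma|Y|_\gamma\le C|F|_\gamma .$$
*If $F=0$ for $t<t_0$, then $Y=0$ for $t<t_0$. The constants $C$ and $\gamma_0$ depend on a bound for a universal number of derivatives of the coefficients.*

Throughout this section we conjugate by $e^{\gamma t}$, so that $\partial_t$ has symbol $\lambda=\gamma+i\tau$. The variable dual to $z$ is $k$, and $\Lambda=(\gamma^2+\tau^2+k^2)^{1/2}$. We use the calculus and the spaces $\mathsf H^j=\Lambda^{-j}L^2$ of Section 7. Unmarked norms are $L^2$ norms, and the constants in $\lesssim$ do not depend on $\gamma$.

### 4.1. The averaging operators

Let $\mathcal Tg=(\gamma+\partial_t)g+\partial_z(\mathsf Vg)$. For large $\gamma$, this transport operator is invertible on $\mathsf H^j$ for $|j|\le1$, and
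$$\operatorname{Re}(\mathcal Tg,g)\ge\frac\gamma2\|g\|^2.$$

A *profile* is a real function of $(\mathbf x,v,\nu)$, supported in a compact subset of the interior of $J$, whose derivatives in $(\mathbf x,v)$ are bounded by functions in $L^2(\mathcal N)$. Since $g$ is supported in $I$, the weights $m$, $q$ and $q\mathsf V$ in (3.3) can be multiplied by a cutoff in $v$ and regarded as profiles.

The next lemma is the counterpart of the smoothing estimate of [16], itself related to the averaging lemmas of [13].

**Lemma 3.** *For profiles $n$ and $n'$, the operator $\mathcal K_{n',n}\psi=\langle n'\,\mathcal T^{-1}(n\psi)\rangle$ has order $-1$ and principal symbol*
$$\Big\langle\frac{n'n}{\lambda+ik\mathsf V}\Big\rangle.$$
*This symbol is smooth up to $\gamma=0$. In the sup norm on $\{\Lambda=1\}$, it depends continuously on $n,n',\mathsf V$ in $C^4_v$.*

*Proof.* Let $Z$ be the position at time $t-\sigma$ of the trajectory of $\dot z=\mathsf V$ passing through $(t,z)$. Then
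$$\mathcal T^{-1}G=\int_0^\infty e^{-\gamma\sigma}G(t-\sigma,Z)\,\partial_zZ\,d\sigma .$$

The mean speed $v'=(z-Z)/\sigma$ is bounded and smooth up to $\sigma=0$, where it equals $\mathsf V$. Recall that $\partial_v\mathsf V$ is bounded below and that $\partial_z\mathsf V=0$ for $|t|\ge1$. The variational equation then shows that $\partial_vv'$ is bounded below, uniformly in $\sigma$. It also shows that the derivatives of $v'$ grow at most polynomially in $\sigma$.

Changing variables from $v$ to $v'$ and integrating in $\nu$, we obtain
$$\mathcal K_{n',n}\psi=\int_0^\infty\!\!\int e^{-\gamma\sigma}H(\mathbf x,\sigma,v')\,\psi(t-\sigma,z-\sigma v',y)\,dv'd\sigma .$$
Here $H$ is smooth, has bounded support in $v'$, and its derivatives grow polynomially in $\sigma$. Moreover, $H|_{\sigma=0}\,dv'$ is the image of $n'n\,dv\,d\nu$ under $\mathsf V$. The full symbol of the operator is thus $\mathcal I_0$, where
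$$\mathcal I_j=\int_0^\infty e^{-\lambda\sigma}\sigma^j\hat H(\mathbf x,\sigma,k\sigma)\,d\sigma$$
and the hat denotes the Fourier transform in $v'$.

For $\gamma\ge1$, the decay of $\hat H$ gives $|\mathcal I_j|\lesssim|k|^{-j-1}$. On the other hand,
$$e^{-\gamma\sigma}\big|\partial_\sigma^{j+1}[\sigma^j\hat H(\mathbf x,\sigma,k\sigma)]\big|\lesssim e^{-\sigma/2}\sum_{i\le j}\frac{\sigma^i(1+|k|)^{i+1}}{(1+|k|\sigma)^{j+2}},$$
and the right side has bounded integral. Integrating by parts $j+1$ times gives $|\mathcal I_j|\lesssim|\lambda|^{-j-1}$. Hence $|\mathcal I_j|\lesssim\Lambda^{-j-1}$.

Derivatives in $\mathbf x$ preserve the form of $\mathcal I_j$, and each derivative in $(\gamma,\tau,k)$ raises $j$ by one. So $\mathcal I_j\in S^{-j-1}$. Writing $H=H|_{\sigma=0}+\sigma H_1$, we split $\mathcal I_0$ into the announced homogeneous symbol and a remainder in $S^{-2}$.

By homogeneity, all derivatives of the principal symbol are bounded on $\{\Lambda=1,\gamma>0\}$, so it extends smoothly to $\gamma=0$. Its sup norm is controlled by two derivatives of $H|_{\sigma=0}$, which gives the last assertion. ∎

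### 4.2. Elimination of the kinetic unknowns

The moment of the kinetic equation against $q\mathsf V$ shows that $e\in\mathsf H^{-1}$ for every $L^2$ solution, because $\langle q\mathsf Vn_2\rangle$ is bounded away from zero. That equation is thus equivalent to
$$g=\mathcal T^{-1}(n_1\partial_z\beta-n_2e+G).\tag{4.1}$$
It implies $\lambda\langle qg\rangle+\partial_z\langle q\mathsf Vg\rangle=0$. Since $|\lambda+k^2/\Lambda|\gtrsim\Lambda$, the two constraints in (3.3) are then equivalent to the single one
$$\langle q\mathsf Vg\rangle+\Lambda^{-1}\partial_z\langle qg\rangle=0 .$$
By (4.1), this reads
$$Q_2e=Q_1\partial_z\beta+\mathfrak g,\tag{4.2}$$
where
$$Q_j=\mathcal K_{q\mathsf V,n_j}+\Lambda^{-1}\partial_z\mathcal K_{q,n_j},\qquad\mathfrak g=\langle q\mathsf V\mathcal T^{-1}G\rangle+\Lambda^{-1}\partial_z\langle q\mathcal T^{-1}G\rangle .$$

An integration by parts in $v$ shows that the principal symbol of $Q_j$ is
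$$-\Big(\lambda+\frac{k^2}\Lambda\Big)d_j,\qquad d_j=\Big\langle\frac{qN_j\,\partial_v\mathsf V}{(\lambda+ik\mathsf V)^2}\Big\rangle .$$
Consider the frozen coefficients. For $k>0$, put $c=i\lambda/k$. Then $d_2=-R_{qq}(c)/k^2$. For $k=0$, we have $d_2=\langle q^2f^0\rangle/\lambda^2$. Negative $k$ follows by complex conjugation. By (S2), $Q_2$ is elliptic if $\varepsilon$ is small, and it is invertible for large $\gamma$.

Substituting (4.1) and (4.2) in the definition of $P$, we get
$$e=Q_2^{-1}Q_1\partial_z\beta+e_G,\qquad P=\boldsymbol\Pi\beta+P_G,\tag{4.3}$$
$$e_G=Q_2^{-1}\mathfrak g,\qquad P_G=\langle m\mathcal T^{-1}G\rangle-\mathcal K_{m,n_2}e_G .$$
The operator $\boldsymbol\Pi$ has order zero and principal symbol
$$\Pi(\mathbf x,\lambda,k)=\kappa+\Big\langle\frac{ik\,m\,(n_1-n_2d_1/d_2)}{\lambda+ik\mathsf V}\Big\rangle .$$
For the frozen coefficients this is $\Pi(x_0,c)$ if $k>0$, and $\kappa$ if $k=0$. It does not vanish, by Lemma 1. So $\boldsymbol\Pi$ is invertible too.

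Put $W=(W_+,W_-,P)$, $\lambda_\pm=\lambda\pm i\mathsf ak$ and $\lambda'=\lambda+i\mathsf ck$. System (3.3) is now equivalent to (4.1), (4.3) and
$$\mathcal PW=\big(F_+,\;F_-,\;F_0+(\gamma+\partial_t+\mathsf c\partial_z)\boldsymbol\Pi^{-1}P_G\big).\tag{4.4}$$
Modulo an operator of order zero, $\mathcal P=\operatorname{Op}(\mathsf A)+\mathcal J$, with
$$\mathsf A=\operatorname{diag}\Big(\lambda_+M_+,\ \lambda_-M_-,\ \frac{\lambda'}\Pi\Big),\qquad\mathcal JW=\big(\nabla'P,\ \nabla'P,\ \nabla'\cdot(W_++W_-)\big).$$

### 4.3. The wave region and the half-derivative estimates

On the hemisphere $\{\Lambda=1,\gamma\ge0\}$, consider the arcs
$$\Sigma=\{\gamma=0,\ |\tau|\ge c_1(x_0)|k|\}.$$
Near $\Sigma$ we have $|\lambda+ik\mathsf V|\gtrsim1$ for $v\in J$, and $\Pi$ is real when $\gamma=0$. Consequently
$$\operatorname{Re}(\lambda'/\Pi)=\gamma\,\mathfrak h\tag{4.5}$$
near $\Sigma$, with $\mathfrak h$ smooth and homogeneous of degree zero. For the frozen coefficients, on $\Sigma$,
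$$\mathfrak h=\partial_c\Big(\frac{c-c_1}{\Pi}\Big)=\frac{\Pi-(c-c_1)\partial_c\Pi}{\Pi^2}>0$$
by Lemma 1(i), with the value $1/\kappa$ at $k=0$. So $\mathfrak h$ is bounded below on a fixed neighborhood $\mathcal U$ of $\Sigma$, for small $\varepsilon$. We take $\mathcal U$ so small that $|\lambda+ik\mathsf V|\gtrsim1$ on it.

Choose smooth Fourier multipliers $\vartheta,\vartheta'$ of degree zero with $\vartheta^2+\vartheta'^2=1$, such that $\vartheta'$ is supported in $\mathcal U$ and $\vartheta$ vanishes near $\Sigma$. Define
$$\|\psi\|_X=\|(\gamma+\Lambda\vartheta^2)^{1/2}\psi\|,\qquad\|\psi\|_{X^*}=\|(\gamma+\Lambda\vartheta^2)^{-1/2}\psi\| .$$
Then
$$\gamma^{1/2}\|\psi\|\le\|\psi\|_X,\qquad\|\psi\|_{X^*}\le\gamma^{-1/2}\|\psi\|,\qquad\|\Lambda^{-1}\psi\|_X\lesssim\|\psi\|_{X^*}.\tag{4.6}$$
An operator of order zero that has a principal symbol is bounded on $X$, because its commutator with $\Lambda^{1/2}\vartheta$ has order $-1/2$. By duality it is bounded on $X^*$.

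**Lemma 4.** *For every profile $n$,*
$$\gamma^{1/2}\|\mathcal T^{-1}(n\Lambda\psi)\|\lesssim\|\psi\|_X,\qquad\gamma^{1/2}\|\Lambda\langle n\mathcal T^{-1}G\rangle\|_{X^*}\lesssim\|G\| .$$

*Proof.* Let $g$ be either $\mathcal T^{-1}(n\Lambda\psi)$ or $(\mathcal T^*)^{-1}(n\Lambda\psi)$. In both cases,
$$\frac\gamma2\|g\|^2\le\operatorname{Re}(\Lambda\mathcal K_{n,n}\Lambda\psi,\psi).$$
By Lemma 3, $\Lambda\mathcal K_{n,n}\Lambda$ has a principal symbol $a$ of order one, and
$$\operatorname{Re}a=\vartheta^2\operatorname{Re}a+\gamma a_0,\qquad a_0=\vartheta'^2\Lambda^2\Big\langle\frac{n^2}{|\lambda+ik\mathsf V|^2}\Big\rangle\in S^0 .$$
Therefore $\gamma\|g\|^2\lesssim\|\Lambda^{1/2}\vartheta\psi\|^2+\gamma\|\psi\|^2$. The first choice of $g$ gives the first estimate. The second choice gives the second one by duality. ∎

### 4.4. The symmetrizer

**Lemma 5.** *For large $\gamma$ and $F\in X^*$, the equation $\mathcal PW=F$ has a unique solution in $L^2$, and*
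$$\|W\|_X\lesssim\|\mathcal PW\|_{X^*}.\tag{4.7}$$

*Proof.* We first prove (4.7) for Schwartz functions. Fourier multipliers commute with $\nabla_y$, so $[\mathcal P,\vartheta]$ and $[\mathcal P,\vartheta']$ are bounded on $L^2$.

*The wave region.* The operator $\mathcal J$ is skew-adjoint modulo order zero. The first two blocks of $\mathsf A$ are symmetric hyperbolic. To the last block we apply (4.5) and the Gårding inequality for $\mathfrak h$. Taking the real part of $(\mathcal P\vartheta'W,\vartheta'W)$, we get
$$\gamma\|\vartheta'W\|^2\lesssim\|\mathcal PW\|_{X^*}\|W\|_X+\|W\|^2 .\tag{4.8}$$

*The remaining frequencies.* We build a multiplier from the frozen symbol $\mathsf A_0$. Near the support of $\vartheta$, the numbers
$$z_1=\frac{\lambda'}\Pi,\qquad z_2=\frac{\lambda'}{\lambda_+\lambda_-}$$
are finite and nonzero. Since $\lambda_+\lambda_-=k^2(c_A^2-c^2)$, Lemma 1(ii) shows that $z_2/z_1\notin(-\infty,0]$. This also holds for $k=0$, where the ratio is $\kappa/\lambda^2$ and $\gamma>0$. A smooth approximation $\mathfrak s$ of $z_1/|z_1|+z_2/|z_2|$, homogeneous of degree zero, therefore satisfies
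$$\operatorname{Re}(\bar{\mathfrak s}z_1)>0,\qquad\operatorname{Re}(\bar{\mathfrak s}z_2)>0$$
near the support of $\vartheta$.

Let $\mathsf DW=W_+-W_-$ and, for a constant $\Theta>0$, set
$$\mathcal S=\operatorname{diag}(\mathfrak s,\mathfrak s,\bar{\mathfrak s})+\Theta\Lambda^{-1}(\mathsf D\mathsf A_0)^*\mathsf D .$$
Since $\mathsf D\mathcal J=0$, the operator $\mathcal S\mathcal J$ is skew-adjoint modulo order zero. Moreover,
$$\operatorname{Re}\big(\mathcal S\mathsf A_0W\cdot\bar W\big)=\operatorname{Re}\Big(\mathfrak s\sum_\pm\lambda_\pm M_\pm W_\pm\cdot\bar W_\pm\Big)+\operatorname{Re}(\bar{\mathfrak s}z_1)|P|^2+\Theta\Lambda^{-1}|\mathsf D\mathsf A_0W|^2 .$$

On the kernel of $\mathsf D\mathsf A_0$, the two vectors $\lambda_\pm M_\pm W_\pm$ have a common value $\xi$. The choice of $W_\pm$ in Section 3.4 gives the identity
$$\frac{1-\theta}{2\lambda_+}+\frac{1+\theta}{2\lambda_-}=\frac{\lambda'}{\lambda_+\lambda_-}=z_2 .$$
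On this kernel, the form thus equals
$$\rho^{-1}\operatorname{Re}(\bar{\mathfrak s}z_2)|\xi|^2+\operatorname{Re}(\bar{\mathfrak s}z_1)|P|^2,$$
which is positive definite. By compactness, the whole form is bounded below by a multiple of $\Lambda|W|^2$ near the support of $\vartheta$, once $\Theta$ is large.

For small $\varepsilon$, this bound persists with $\mathsf A_0$ replaced by $\mathsf A$ and $\mathcal S$ unchanged. The Gårding inequality applied to $(\mathcal S\mathcal P\vartheta W,\vartheta W)$ gives
$$\|\Lambda^{1/2}\vartheta W\|^2\lesssim\|\mathcal PW\|_{X^*}\|W\|_X+\|W\|^2 .\tag{4.9}$$
Adding (4.8) and (4.9), we obtain (4.7) for large $\gamma$.

*Existence.* Modulo order zero, $\mathcal P^*=\operatorname{Op}(\bar{\mathsf A})-\mathcal J$. The same proof, with $\bar{\mathcal S}$ in place of $\mathcal S$, gives (4.7) for $\mathcal P^*$. By duality, there is a solution $W\in X$ satisfying (4.7).

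*Uniqueness.* The $\nabla_y$ part of $\mathcal P$ has constant coefficients, and the rest maps $\mathsf H^1$ to $L^2$. By regularization in $y$, (4.7) thus holds whenever $W\in\mathsf H^1$ and $\mathcal PW\in L^2$. Suppose that $W\in L^2$ and $\mathcal PW=0$. We apply (4.7) to $(1+\delta'\Lambda)^{-1}W$. The commutator of this multiplier with $\mathcal P$ is bounded on $L^2$ uniformly in $\delta'$. Letting $\delta'\to0$ gives $\gamma\|W\|\lesssim\|W\|$, so $W=0$. ∎

### 4.5. End of the proof of Proposition 2

By Lemma 4,
$$\|e_G\|_{X^*}+\|\Lambda P_G\|_{X^*}\lesssim\gamma^{-1/2}\|G\| .$$
The right side of (4.4) is therefore bounded in $X^*$ by $C\gamma^{-1/2}\|F\|$. Lemma 5 gives a unique $W$, and (4.3) determines $\beta$ and $e$. Using (4.6), we obtain
$$\|W\|_X+\|\beta\|_X+\|\Lambda^{-1}e\|_X\lesssim\gamma^{-1/2}\|F\| .$$
Then (4.1) and the first estimate of Lemma 4 give $\|g\|\lesssim\gamma^{-1}\|F\|$. This proves existence, uniqueness and the estimate.

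For causality we return to the unconjugated equations. Suppose that $F=0$ for $t<t_0$, and let
$$\omega_n(t)=\min\big(n,\max(1,e^{-\varepsilon'\gamma(t-t_0)})\big).$$
Then $\omega_nY$ solves (3.3) with source $F+O(\varepsilon'\gamma\,\omega_nY)$, and the kinetic source still has vanishing $q$-moment. For a small $\varepsilon'$ independent of $\gamma$, the estimate bounds $|\omega_nY|_\gamma$ uniformly in $n$. Hence $Y\in e^{(1+\varepsilon')\gamma t}L^2$.

Iterating, we see that $Y$ satisfies the estimate for arbitrarily large $\gamma$. Letting $\gamma\to\infty$ gives $Y=0$ for $t<t_0$. ∎

## 5. Proof of Theorem 1: conclusion

### 5.1. Proof of Proposition 1

*Localization.* Each $x_0$ has a neighborhood on which the coefficients of (3.3) are $\varepsilon(x_0)/4$-close to their frozen values, for every admissible background, once $\eta$ and $T_0$ are small. This uses only the $H^{12}$ bound in the definition of admissibility. We choose a finite cover by such neighborhoods, which fixes $\eta$ and $T_0$ independently of $K$. Take a subordinate partition of unity $\chi_i$, and cutoffs $\tilde\chi_i$ equal to one on the support of $\chi_i$.

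We extend the coefficients across $t=0$ and $t=T$ by Borel's lemma. Using cutoffs, we then interpolate them with their values at $(0,x_0)$. The time cutoffs are placed at a distance from $[0,T]$ that depends only on $K$. This gives coefficients as in Proposition 2. The finitely many derivatives that it requires are bounded in terms of $K$, uniformly in $T$, provided the universal integer $s_1$ is large enough.

By causality, each local model is uniquely solvable on $(0,T)$ with zero past, with the same estimate. Its commutator with a cutoff in $(t,x)$ is harmless.

*Solving $\tilde{\mathcal L}\dot U=F$.* Use the variables of Lemma 2. If $Y$ is an $L^2$ solution, the local estimates applied to the $\chi_iY$ give
$$\gamma|Y|_\gamma\lesssim|F|_\gamma+|Y|_\gamma .$$
This proves (3.1) and uniqueness for large $\gamma$.

Conversely, let $Y_i$ solve the $i$-th model with source $\chi_iF$. Then $\sum_i\tilde\chi_iY_i$ solves the global system with source $F+\mathcal RF$, where $\mathcal R$ has norm $O(1/\gamma)$ and preserves the condition $\langle qG\rangle=0$. A Neumann series gives existence.

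*Return to $\mathcal L$.* If $F\in\mathcal H$, then $d=\nabla\cdot\dot B$ solves
$$\partial_td+\nabla\cdot\big((u+c_1b)d\big)=0$$
with zero past. So $d=0$ and $\mathcal L\dot U=F$. Outside $\mathcal O$, the function $\dot f$ solves the homogeneous transport equation, and backward characteristics do not enter $\mathcal O$. Hence $\dot U\in\mathcal H$.

*Regularity.* In the variables $(\dot u,\dot B,\dot f^\sharp)$, the operator $\tilde{\mathcal L}$ is a first-order system in $(t,x)$. Its coefficients are smooth, with values in the bounded operators on $\mathbb R^6\times L^2(I\times\mathcal N)$. The constraints say that $\dot f^\sharp$ is orthogonal to $\Phi$, $q$ and $q\Phi$. These three functions span a space close to the fixed space spanned by $v$, $q$ and $qv$. An orthogonal projection thus identifies the constrained fibres smoothly with one fixed Hilbert space.

After this identification, conjugation by
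$$(1-\Delta_x)^{s/2}(1-\delta'\Delta_x)^{-s/2}$$
changes $\tilde{\mathcal L}$ by an operator that is bounded on $L^2$ uniformly in $\delta'$. Estimate (3.1) with large $\gamma$, followed by the limit $\delta'\to0$, gives $H^s_x$ regularity for every $s$. The equation gives regularity in time and flatness at $t=0$.

Finally, $\dot u$, $\dot B$ and the moments of $\dot f$ are now smooth. So $\dot f$ solves a transport equation with a smooth source, and it is smooth in $w$ as well. ∎

### 5.2. Extension of smooth solutions

We use the Nash–Moser theorem in the following form (see [23], or [17, Chapter III]). Let $(E_s)$ be a Banach scale with smoothing operators $S_n$ such that, for $s\le s'$,
$$\|S_nV\|_{s'}\lesssim n^{s'-s}\|V\|_s,\qquad\|V-S_nV\|_s\lesssim n^{s-s'}\|V\|_{s'} .$$
Let $\phi$ map a neighborhood of $0$ in $E_\infty$ to $E_\infty$. Suppose that $\phi$ and its first two derivatives satisfy tame estimates with a fixed loss of derivatives. Suppose also that $\phi'(V)$ has a right inverse $\Psi(V)$ with
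$$\|\Psi(V)F\|_s\le C_s\big(\|F\|_{s+d}+\|V\|_{s+d}\|F\|_d\big)$$
for a fixed $d$. Then the image of $\phi$ contains a neighborhood of $\phi(0)$ in $E_\infty$.

**Lemma 6.** *Let $U$ be a smooth solution on $[0,T_*]$, with $0\le T_*<T_0$. Suppose that $f$ is supported in $\mathcal O$ and that $\|U(t)-U^0\|_{12}\le\eta/2$. Then $U$ extends to a smooth solution on a longer interval.*

*Proof.* The equation determines a formal Taylor series at $T_*$. Its coefficients satisfy (1.2), and their kinetic parts are supported in the support of $f(T_*)$. Borel's lemma gives an extension $(u^a,f^a)$ to an interval $[0,T_1]$ with this Taylor series.

For any velocity field $u$, let $B[u]$ be the solution of the induction equation with initial value $B(0)$. If $T_1$ is close to $T_*$, then $(u^a,B[u^a],f^a)$ is admissible and stays within distance $3\eta/4$ of $U^0$.

Let $E_s$ be the space of pairs $V=(V_u,V_f)$ of class $H^s$ in $(t,x,w)$ on $t\le T_1$ that vanish for $t\le T_*$, with $V_f$ supported in $\mathcal O$ and satisfying the kinetic constraints. Define $\phi(V)$ as the $(u,f)$ components of $\partial_tU-\mathcal F(U)$, where
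$$U=\big(u^a+V_u,\ B[u^a+V_u],\ f^a+V_f\big).$$
For $V$ small in a fixed norm, this $U$ is admissible with $K$ bounded. The map $\phi$ takes values in $E_\infty$. It is tame together with its derivatives, by the usual Moser and transport estimates.

*Smoothing operators.* Choose a Schwartz function $\varrho$ supported in $[1,\infty)$, with integral one and all higher moments zero [10]. Choose an even test function $\varphi(x',w')$ of integral one, supported in $\{|w'|+\|\nabla r\|_\infty|x'|\le L\}$ and even in $w'$. Set
$$S_nV=\iiint\varrho(\sigma)\varphi(x',w')\,V\Big(t-\frac\sigma n,\ x-\frac{\sigma x'}n,\ w-\frac{\sigma w'}n\Big)\,dx'dw'd\sigma .$$
This is a causal convolution with a Schwartz kernel whose higher moments vanish, so it satisfies the smoothing inequalities. It preserves the support condition by the choice of $\varphi$, and the constraints by evenness.

*The right inverse.* Solving $\phi'(V)\dot V=F$ amounts to solving $\mathcal L\dot U=(F_u,0,F_f)$. Proposition 1 gives a smooth solution, which vanishes for $t\le T_*$ by uniqueness. To estimate it, apply a derivative $\partial^\alpha$ with $|\alpha|\le s$.

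- If $\partial^\alpha$ contains only $t$ and $x$ derivatives, then $\partial^\alpha\dot U\in\mathcal H$ and we use (3.1).
- If it contains $\partial_w$, we use the $L^2$ estimate for the transport equation satisfied by $\partial^\alpha\dot f$. The variation $\dot A$ is affine in $w$ and of first order in $\dot U$. It receives at most $s-1$ derivatives in $(t,x)$, so only $s$ derivatives of $\dot U$ appear.

The terms with $s$ derivatives of $\dot U$ have coefficients bounded by $C_s(K)$. They are absorbed by fixing $\gamma$ large. The other terms are treated by interpolation. In space-time norms, we obtain
$$\|\dot U\|_s\le C_s\big(\|F\|_s+(1+\|V\|_{s+d})\|F\|_0\big)$$
with $d$ fixed.

Let $\chi$ be smooth, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. Since $\phi(0)$ is flat at $T_*$, the function $\chi((t-T_*)/\delta')\phi(0)$ tends to zero in $E_\infty$ as $\delta'\to0$. For small $\delta'$ we can therefore solve
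$$\phi(V)=\Big(1-\chi\Big(\frac{t-T_*}{\delta'}\Big)\Big)\phi(0).$$
This gives a solution of (1.1) on $[0,T_*+\delta']$. ∎

### 5.3. The bootstrap argument

Set $s_0=2s_1+2$ and $\delta=\eta/4$. For a solution of (1.1), the equation bounds $K$ in terms of $\sup_t\|U(t)\|_{s_0-2}$.

**Lemma 7.** *Let $U$ be a smooth solution on $[0,T']$, with $T'\le T_0$ and datum $U^{in}$ as in Theorem 1. Suppose that*
$$\sup_{[0,T']}\|U(t)-U^{in}\|_{s_0-2}\le\eta/4.\tag{5.1}$$
*Then, for $s\ge s_0-1$,*
$$\|U\|_{L^2(0,T';H^s)}+\|\partial_tU\|_{L^2(0,T';H^{s-1})}\le C_s\sqrt{T'}\,\|U^{in}\|_{s+1}.\tag{5.2}$$
*Let $\tilde U\in C([0,T'];H^{s_0-2})$ be another solution, with $\tilde f$ supported in $\mathcal O$ and $\|\tilde U(t)-U^0\|_{12}\le2\eta$. Then*
$$\|\tilde U-U\|_{L^2(0,T';H^0)}\le C\|\tilde U(0)-U^{in}\|_1.\tag{5.3}$$
*The constants do not depend on $U$, $\tilde U$ or $T'$.*

*Proof.* The characteristics keep the support of $f$ in $\mathcal O$, so $U$ is admissible with $K$ bounded.

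For $|\alpha|\le s$, the function $Y=\partial_x^\alpha(U-U^{in})$ belongs to $\mathcal H$, vanishes at $t=0$, and satisfies
$$\mathcal LY=\big[\partial_x^\alpha\mathcal F(U)-\mathcal F'(U)\partial_x^\alpha U\big]+\mathcal F'(U)\partial_x^\alpha U^{in}.$$
Apply the Moser inequalities in $(x,w)$ for each $\nu$, and integrate in $\nu$. This bounds the right side in $H^0$ by $C_s(\|U\|_s+\|U^{in}\|_{s+1})$, so (3.1) controls $Y$. Derivatives containing $\partial_w$ obey the same bound by the transport estimate, as in Lemma 6. Summing, we get
$$\gamma\|e^{-\gamma t}(U-U^{in})\|_{L^2H^s}\le C_s\Big(\|e^{-\gamma t}(U-U^{in})\|_{L^2H^s}+\sqrt{T'}\|U^{in}\|_{s+1}\Big).$$
We fix $\gamma$ large, and use the equation to bound $\partial_tU$. This proves (5.2).

Now put $Y=\tilde U-U$. Then
$$\mathcal L(Y-Y(0))=\mathcal F'(U)Y(0)+\mathcal Q,$$
where $\mathcal Q$ is the quadratic Taylor remainder of $\mathcal F$. By Sobolev embedding and interpolation,
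$$\|\mathcal Q\|_0\lesssim\|Y\|_1\|Y\|_4\lesssim\|Y\|_0\|Y\|_5\lesssim\|Y\|_0 .$$
Estimate (3.1) with large $\gamma$ gives (5.3). ∎

Assume first that $U^{in}$ is smooth. Estimate (5.2) with $s=s_0-1$ yields
$$\sup_{[0,T']}\|U(t)-U^{in}\|_{s_0-2}\le CT'\|U^{in}\|_{s_0}.$$
Choose $T<T_0$, uniformly in $U^{in}$, so that the right side is at most $\eta/8$ for $T'\le T$.

Let $T_*$ be the supremum of the times $T'\le T$ for which there is a smooth solution on $[0,T']$ satisfying (5.1). These solutions agree with each other by (5.3). By (5.2), the resulting solution extends smoothly to $[0,T_*]$, and it satisfies (5.1) with $\eta/8$ in place of $\eta/4$. If $T_*<T$, Lemma 6 contradicts the definition of $T_*$. Hence $T_*=T$.

For general data, convolve $U^{in}$ with a nonnegative mollifier that is even in $w$. This preserves (1.2), positivity and, for small scales, the support condition. The corresponding solutions satisfy (5.2), and they form a Cauchy sequence in $L^2(0,T;H^0)$ by (5.3). Interpolation and the inequality
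$$\sup_{[0,T]}\|Y\|_{s-1}^2\le\|Y(0)\|_{s-1}^2+C\|Y\|_{L^2H^{s-1}}\|\partial_tY\|_{L^2H^{s-1}}\tag{5.4}$$
give convergence in $C([0,T];H^{s-1})$. The limit solves (1.1) and satisfies (1.4). The sign of $f$ is preserved by transport. Theorem 1 is proved. ∎

## 6. Proofs of Theorems 2 and 3

### 6.1. Proof of Theorem 2

Let $\tilde U$ be another solution with the same datum. As long as $\|\tilde U(t)-U^0\|_{12}\le2\eta$, its characteristics keep the support of $\tilde f$ in $\mathcal O$. On that interval, compare $\tilde U$ by (5.3) with the smooth approximations of $U$ constructed above. In the limit we get $\tilde U=U$ there. Since $\|U(t)-U^0\|_{12}\le\eta/2$, the interval is all of $[0,T]$.

The Lipschitz estimate follows from (5.3) by the same approximation. Interpolating it with (1.4) and using (5.4) gives the Hölder continuity. ∎

### 6.2. Proof of Theorem 3

*The dispersion relation.* Around a homogeneous state with $u=0$, Lemma 2 holds with no harmless term, whatever the sign of $c_A^2$. Look for divergence-free solutions proportional to $e^{i(k\cdot x-k_\parallel ct)}$, with $k_\parallel=k\cdot b>0$, $k_\perp\ne0$ and $\operatorname{Im}c>0$. Take
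$$\mathsf u=\frac{k_\parallel c\,\beta}{|k_\perp|^2}k_\perp,\qquad h=-\frac{\mathsf u}c,\qquad e=ik_\parallel\varphi,\qquad g=\frac{(\mu|B|\beta-q\varphi)\,\partial_wf}{w-c}.$$
Then (3.2) and the constraints reduce to
$$R_{qq}\varphi=|B|R_{q\mu}\beta,\qquad\rho k_\parallel^2(c_A^2-c^2)\beta+|k_\perp|^2P=0 .$$
There is a nonzero solution when
$$\Delta(c,k):=R_{qq}(c)\big(\rho k_\parallel^2(c_A^2-c^2)+|k_\perp|^2\Pi(c)\big)=0 .$$

The function $\Delta$ is holomorphic in $c$, is not identically zero, and is homogeneous in $k$. By Hurwitz's theorem, it suffices to find a zero with $\operatorname{Im}c>0$ for some real $k$ with $k_\parallel>0$. Such a zero persists for a nearby integer direction with $k_\perp\neq0$, and the multiples of that wave vector give the required solutions.

*A real zero.* If $R_{qq}$ vanishes in the open half-plane, there is nothing more to prove. Otherwise, we claim that there is a real $c_0$, in $[w_-,w_+]$ or as close to it as we wish, at which one of the two functions
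$$D=R_{qq},\qquad D=\Pi+\varsigma(c_A^2-c^2)\quad(\varsigma\ge0)$$
vanishes, with $R_{qq}(c_0)\ne0$ in the second case. There are three possibilities.

- If (S1) fails, take $c_0$ just outside $[w_-,w_+]$ with $c_0^2>c_A^2$. There $R_{qq}>0$ and $\Pi>0$, so the second function vanishes for some $\varsigma>0$.
- If (S2) fails, take a real zero of $R_{qq}$. It lies in $[w_-,w_+]$.
- If only (S3) fails, take $c_0$ with $\Pi(c_0)\le0$. It lies in $[w_-,w_+]$, so $c_0^2<c_A^2$ and there is a suitable $\varsigma\ge0$.

*Moving the zero off the axis.* Consider the profiles
$$f_a=f+\psi(\nu)\sum_{j=1}^4a_j\,\varphi_j\Big(\frac{w-c_0}{\delta'}\Big),\qquad a\in\mathbb R_+^4,$$
where $\psi\ge0$ is bounded, $\int q\psi\,d\nu=0$, and $0\le\varphi_j\in C_c^\infty(-1,1)$. They satisfy the two charge constraints. We restore $\langle wf_a\rangle=0$ by translating $w$ by the small mean velocity $\bar w$. In the untranslated variable, this replaces $c^2$ by $(c-\bar w)^2$ in $D$, with $c_A$ computed from the centered moments. At $a=0$ and $c=c_0$,
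$$\partial_{a_j}D=\frac{\mathcal Z}{\delta'}\int\frac{\varphi_j'(w)}{w-i0}\,dw+O(\delta').$$
In the first case, $\mathcal Z=\int q^2\psi\,d\nu$. In the second,
$$\mathcal Z=|B|^3\int(\mu-qz)^2\psi\,d\nu,\qquad z=\frac{R_{q\mu}(c_0)}{R_{qq}(c_0)}.$$
We can choose $\psi$ so that $\mathcal Z\ne0$. Indeed, there is a strictly positive $\psi$ with $\int q\psi\,d\nu=0$. If $\mathcal Z$ always vanished, $(\mu-qz)^2$ would therefore be a constant multiple of $q$, which is absurd.

The integral of $\varphi_j'/(w-i0)$ is positive if $\varphi_j$ is supported away from $0$. It is negative if $\varphi_j$ is even and decreasing in $|w|$. In general its imaginary part is $\pi\varphi_j'(0)$, which can have either sign. We can thus choose the $\varphi_j$ so that, for small $\delta'$, the four numbers $\partial_{a_j}D$ positively span $\mathbb C$.

There is then a continuous, positively homogeneous map $a:\mathbb C\to\mathbb R_+^4$ such that
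$$D(c_0;f_{a(\xi)})=\xi+o(|\xi|).$$
This function of $\xi$ has degree one on all small circles. On any one of them, the degree is unchanged when $(c_0,\varsigma)$ is replaced by $(c_0+i\varepsilon',\varsigma+\varepsilon')$ with $\varepsilon'>0$ small enough.

Hence $D$ has a zero in the open upper half-plane for arbitrarily small $a$, with $\varsigma>0$ in the second case. This is a zero of $\Delta$: for any $k$ in the first case, and for $\rho k_\parallel^2=\varsigma|k_\perp|^2$ in the second. Taking first $\delta'$ and then $a$ small completes the proof. ∎

## 7. Pseudodifferential calculus with parameter

We recall the standard facts used in Section 4; see [5, Appendix C]. For $\gamma\ge1$, a symbol $a(\mathbf x,\gamma,\tau,k)$ belongs to $S^j$ if
$$|\partial_{\mathbf x}^\alpha\partial_{\tau,k}^{\alpha'}a|\le C_{\alpha,\alpha'}\Lambda^{j-|\alpha'|}.$$
The operator $\operatorname{Op}(a)$ acts in $(t,z)$, and $y$ is a parameter. We set $\mathsf H^j=\Lambda^{-j}L^2(\mathbb R^4)$.

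A family of operators has *order $j$* if it maps $\mathsf H^{i+j}$ to $\mathsf H^i$ uniformly for large $\gamma$, for $i$ in a fixed bounded range. It has *principal symbol* $a$, homogeneous of degree $j$, if it differs from $\operatorname{Op}(a)$ by a family of order $j-1$.

1. If $a\in S^j$, then $\operatorname{Op}(a)$ has order $j$. For $a'\in S^{j'}$, the operator $\operatorname{Op}(a)\operatorname{Op}(a')-\operatorname{Op}(aa')$ has order $j+j'-1$. The operator $\operatorname{Op}(a)^*-\operatorname{Op}(a^*)$ has order $j-1$.

2. An operator with scalar principal symbol satisfying $|a|\gtrsim\Lambda^j$ is invertible for large $\gamma$, and its inverse has principal symbol $1/a$. This follows from the first fact and a Neumann series, since an operator of order $-1$ has norm $O(1/\gamma)$ on $\mathsf H^i$.

3. (Gårding inequality.) Let $\vartheta$ be a smooth Fourier multiplier of degree zero. Let $a\in S^j$ satisfy $\operatorname{Re}a\ge\epsilon\Lambda^j$, with $\epsilon>0$, on a conic neighborhood of the support of $\vartheta$. Then
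$$\operatorname{Re}\big(\operatorname{Op}(a)\vartheta W,\vartheta W\big)\ge\frac\epsilon2\|\Lambda^{j/2}\vartheta W\|^2-C\|\Lambda^{(j-1)/2}W\|^2 .$$

In each statement, the constants depend on finitely many seminorms of the symbols. Their number depends only on the orders and on the range of $i$. We use the statements finitely many times, with fixed orders, so the integer $s_1$ of Proposition 1 is universal.
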